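\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}

\title{\large{\textbf{CONVEXITY AND NONCOLLAPSING OF PINCHED ANCIENT SOLUTIONS OF MEAN CURVATURE FLOW}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every complete, uniformly $(n-1)$-convex ancient solution of the mean curvature flow in $\R^{n+1}$ is convex and noncollapsed. We do not assume embeddedness, properness, derivative estimates, or any bound on curvature, area, or entropy. The proof rests on a pointwise maximum principle argument for the convexity and cylindrical estimates, which yields local estimates whose constants depend only on the pinching. In particular, every proper ancient solution with $|A| \leq \Lambda H$ is weakly convex. As an application, in arbitrary codimension and for $n \geq 5$, complete ancient solutions with $|\vec H|>0$ and $|A|^2 \leq c|\vec H|^2$, $c < \frac{4}{3n}$, are codimension one, convex, and noncollapsed.
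\end{abstract}

\section{Introduction}

This paper shows that a pointwise condition on the principal curvatures $\lambda_1 \leq \dots \leq \lambda_n$ is enough to make an ancient solution of the mean curvature flow convex and noncollapsed. Naff \cite{Naf23} proved that a complete ancient solution of dimension $n \geq 3$ is noncollapsed if it is weakly convex, uniformly two-convex, and satisfies $|\nabla A| \leq \gamma_1 H^2$ and $|\nabla^2 A| \leq \gamma_2 H^3$. We remove weak convexity and both derivative estimates, and we relax two-convexity to $(n-1)$-convexity.

\begin{theorem}\label{main}
Let $n \geq 2$ and let $F : M \times (-\infty, 0] \to \R^{n+1}$ be a complete, connected, immersed ancient solution of the mean curvature flow. Suppose that
\[
\lambda_1 + \dots + \lambda_{n-1} \geq \beta H > 0
\]
for some $\beta > 0$. Then each $F(\cdot, t)$ is an embedding onto the boundary of a convex domain, and the inscribed radius of this domain is at least $H^{-1}$ at every boundary point.
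\end{theorem}

We abbreviate this conclusion by saying that the solution is \emph{convex and noncollapsed}. Under the hypotheses of \cite{Naf23}, a solution is either a static hyperplane or has $H > 0$, so Theorem \ref{main} contains the main theorem of that paper. The number $n-1$ cannot be replaced by $n$: the product of $\R^{n-1}$ with the grim reaper is collapsed, and its product with an Abresch--Langer curve \cite{AL86} is not embedded. The uniqueness theorems of Brendle and Choi \cite{BC21} and of Angenent, Daskalopoulos, and Sesum \cite{ADS20} now take the following form.

\begin{corollary}
For $n \geq 3$, the only complete, connected, immersed ancient solutions in $\R^{n+1}$ with $\lambda_1 + \lambda_2 \geq \beta H > 0$ for some $\beta>0$ are the shrinking sphere, the shrinking cylinder $S^{n-1} \times \R$, the bowl soliton, and the rotationally symmetric ancient oval.
\end{corollary}

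More generally, the classification of Bamler and Lai \cite{BL25} applies to all solutions in Theorem \ref{main}, since convex noncollapsed solutions have a sphere or a cylinder as their blow-down.

Several earlier works weaken Naff's hypotheses. Bourni, Langford, and Lynch \cite{BLL23} proved the conclusion of Theorem \ref{main} for solutions that are already known to be convex (see also \cite{BN21}), and we rely on their theorem. What has to be proved is therefore convexity. For ancient solutions with $|A| \leq \Lambda H$, convexity was established by Langford \cite{Lan17} for compact solutions under a volume condition, by Lee, Naff, and Zhu \cite{LNZ25} under finite entropy and polynomial curvature growth, and by Cheng \cite{Che26} for proper solutions with Euclidean area growth. These proofs use integral estimates, following Huisken and Sinestrari \cite{HS99}, and so require control of area. Ruatta \cite{Rua26} avoids area bounds for proper solutions with $|A|^2 \leq cH^2$, $c < \frac{4}{3n}$, a range in which derivative estimates can be proved first.

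The following local estimate requires nothing but pinching.

\begin{theorem}\label{local}
Given $n \geq 2$, $k \in \{1, \dots, n\}$, and $\beta, \eps > 0$, there is a constant $C = C(n, k, \beta, \eps)$ with the following property. Let $F : M \times [-r^2, 0] \to \R^{n+1}$ be a solution of the mean curvature flow such that $F^{-1}(\bar B_r(0))$ is compact. Suppose that on this set
\begin{equation}\tag{$\ast$}
\lambda_1 + \dots + \lambda_k \geq \beta |A| > 0.
\end{equation}
Then, at all points with $|F| \leq \frac r2$ and $t \geq -\frac{r^2}{4}$,
\[
\lambda_1 \geq -\eps H - \frac{C}{r}, \qquad \lambda_n \leq \Big(\frac{1}{n-k+1} + \eps\Big) H + \frac{C}{r}.
\]
\end{theorem}

For $k = n$, condition $(\ast)$ reads $0<|A| \leq \beta^{-1} H$. Local estimates of this form were proved by Haslhofer and Kleiner \cite{HK17} for noncollapsed flows, by Langford \cite{Lan23} with a constant depending on pointwise and integral bounds for $H$, and by Cheng \cite{Che26} with a constant depending on an integral of a power of $H$. For ancient solutions we obtain the next result. Here \emph{proper} means that $F$ is a proper map on $M \times I$ for every compact time interval $I$.

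\begin{theorem}\label{ancient}
Let $n\geq 2$ and let $F : M \times (-\infty, 0] \to \R^{n+1}$ be an ancient solution satisfying $(\ast)$. Assume one of the following.
\begin{enumerate}
\item[(a)] The solution is proper.
\item[(b)] The solution is complete, and for some $a < 1$ the function $\max_i \lambda_i^2 - a|A|^2$ is bounded above on every compact time interval.
\end{enumerate}
Then $\lambda_1 \geq 0$ and $\lambda_n \leq \frac{1}{n-k+1} H$.
\end{theorem}

Part (a) removes the area growth hypothesis from Cheng's theorem, and it covers all compact ancient solutions with $|A| \leq \Lambda H$. Pinching cannot be weakened to $H>0$, by examples of Mramor and Payne \cite{MP21}. Condition (b) holds for every complete solution satisfying $(\ast)$ with $k \leq n-1$, and for every complete solution whose curvature is bounded on compact time intervals. We do not know whether completeness alone suffices when $k = n$.

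Theorem \ref{main} keeps only the two-convexity hypothesis of \cite{Naf23}, in weakened form. One may instead keep only the first derivative estimate. This is easier, and needs only a short addition to known arguments.

\begin{theorem}\label{gradient}
Let $n \geq 2$ and let $F : M \times (-\infty, 0] \to \R^{n+1}$ be a complete, connected ancient solution with $H > 0$ and $|\nabla A| \leq \gamma_1 H^2$. Then either the solution is convex and noncollapsed, or every time slice is the product of $\R^{n-1}$ with an immersed plane curve. If the time slices are properly embedded, the first alternative holds.
\end{theorem}

Abresch--Langer curves show that the second alternative is needed. Finally, we give an application in higher codimension.

\begin{theorem}\label{codim}
Let $d > n \geq 5$ and let $F : M^n \times (-\infty, 0] \to \R^d$ be a complete, connected ancient solution with $|\vec H| > 0$ and $|A|^2 \leq c|\vec H|^2$ for some $c < \frac{4}{3n}$. Then the solution lies in a fixed affine subspace of dimension $n+1$, in which it is convex and noncollapsed.
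\end{theorem}

This was proved for proper solutions by Ruatta \cite{Rua26}, after \cite{LNZ25, Che26}. Our contribution is to drop properness. The differential inequalities we use are due to Naff \cite{Naf22} and Lynch \cite{Lyn26}.

We now describe the proof of convexity. A convex function of the second fundamental form evolves with a favorable term of size $|\nabla A|^2$. The Ricci identity shows that $A$ can be parallel only if it is a multiple of a projection. Huisken \cite{Hui84} and Huisken and Sinestrari \cite{HS99} exploit this through integration by parts. We exploit it pointwise. Regard the shape operator as a function $S$ with values in the symmetric matrices on $\R^{n+1}$. Up to a term of size $|\nabla A|$, the differential of $S$ equals a one-form $\Omega$ that is algebraic in $A$ and the tangent plane. This form is not closed unless it is built from a multiple of a projection, again up to terms of size $|\nabla A|$. We regularize $S$ by solving a damped heat equation, obtaining a function $u$, and put $\xi = \nabla u - \Omega$. Since $\nabla^2 u$ is symmetric, $\nabla \xi$ cannot be small where $\nabla A$ is. Hence the Bochner term in the evolution of $\sqrt{H^2 + |\xi|^2}$ gives a definite gain, which improves the pinching by a definite amount. To treat solutions that are only complete, we build cutoff functions from the distance of the metric $(1+H)^{2\alpha} g$, with $\alpha<1$.

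Section 2 contains notation and preliminary results. Section 3 constructs the cutoff functions, and Section 4 contains the maximum principle argument. Theorems \ref{local} and \ref{ancient} are proved in Section 5, and the three noncollapsing theorems in Section 6.

\section{Preliminaries}

Solutions are smooth families of immersions $F$ of an $n$-manifold $M$ without boundary, satisfying $\partial_t F = \vec H$. A solution is complete if each induced metric $g(t)$ is complete. We compute in orthonormal frames and write $\Box = \nabla_t - \Delta$, where $\nabla_t$ is the usual time derivative on tensors for which $\nabla_t g = 0$. In any codimension, the Gauss equation gives
\begin{equation}\label{commute}
\Box \nabla_i v = \nabla_i \Box v + \langle A_{ij}, A_{jl}\rangle \nabla_l v
\end{equation}
for every function $v$. Together with Kato's inequality, this implies
\begin{equation}\label{kato}
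\Box |\nabla v| \leq \langle e, \nabla \Box v\rangle + |A(e, \cdot)|^2 |\nabla v|, \qquad e = \frac{\nabla v}{|\nabla v|},
\end{equation}
wherever $\nabla v \neq 0$. Completing a unit vector $e=e_1$ to an orthonormal basis, we also have
\begin{equation}\label{room}
|A|^2 - |A(e, \cdot)|^2 \geq \sum_{j \geq 2} |A_{jj}|^2 \geq \frac{1}{n-1} |\vec H - A(e,e)|^2.
\end{equation}

Hypersurfaces carry a unit normal $\nu$, and we write $A = -h\nu$, $H = \tr h$, and $F_i = \nabla_i F$. Then
\begin{equation}\label{structure}
\nabla_i \nu = h_{ij} F_j, \quad \nabla_i F_j = -h_{ij}\nu, \quad \Box \nu = |h|^2 \nu, \quad \Box F_i = (h^2)_{ij} F_j, \quad \Box h = |h|^2 h.
\end{equation}
We set $\cL = \Box - |h|^2$, so that $\cL H = 0$.

Fix $k$ and $\beta$. Let $\Gamma$ be the set of matrices $X \in \Sym(n)$ with $\lambda_1 + \dots + \lambda_k \geq \beta|X| > 0$. Thus $(\ast)$ says that $h \in \Gamma$. On $\Gamma$ we have $\lambda_k > 0$, and hence $|X| \leq \Lambda \tr X$ with $\Lambda := \max\{1, \beta^{-1}\}$. Define
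\[
\Phi(X) = \max\Big\{-\lambda_1,\ \lambda_n - \frac{\tr X}{n-k+1}\Big\}, \qquad \Sigma(X) = \sum_{i<j} \lambda_i^2 \lambda_j^2 (\lambda_i - \lambda_j)^2.
\]
The function $\Phi$ is convex, $O(n)$-invariant, and positively homogeneous of degree one. If $X \in \Gamma$ and $\Sigma(X) = 0$, then $X$ is a positive multiple of a projection of rank at least $n-k+1$. Therefore
\begin{equation}\label{noncyl}
X \in \Gamma \text{ and } \Phi(X) > 0 \quad \Longrightarrow \quad \Sigma(X) > 0.
\end{equation}

The next lemma goes back to \cite[Lemma 2.3]{Hui84}; compare \cite{Lan17}.

\begin{lemma}\label{G}
For each $\eps \in (0, \frac12]$ there is a smooth $O(n)$-invariant function $G$ on $\Sym(n) \setminus \{0\}$, positively homogeneous of degree one, with the following properties.
\begin{enumerate}
\item[(1)] On $\Gamma$ we have $\Phi \leq G \leq \Phi + \frac{\eps}{2} \tr X \leq 2\Lambda \tr X$.
\item[(2)] Along any solution, $G = G(h)$ satisfies $\cL G \leq 0$ wherever $h\neq 0$.
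\item[(3)] For every compact set $\cC \subset \{\Sigma > 0\}$ there is $\gamma_0 > 0$ such that, along any solution, $\cL G \leq -\gamma_0 |\nabla h|^2$ wherever $h \in \cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta = \frac{\eps}{4\Lambda}$. Support functions of convex bodies can be approximated by smooth ones \cite[Section 3.4]{Sch14}. After averaging over $O(n)$, we obtain a convex, invariant, homogeneous function $\tilde \Phi$, smooth away from $0$, with $|\tilde \Phi - \Phi| \leq \eta|X|$. Then $G = \tilde \Phi + \eta|X|$ satisfies (1). By \eqref{structure} and Euler's identity,
\[
\cL G = -\sum_l D^2G(\nabla_l h, \nabla_l h) \leq -\frac{\eta}{|h|}\big(|\nabla h|^2 - |\nabla |h||^2\big),
\]
which gives (2). The tensor $T = \nabla h$ is totally symmetric, and the right side vanishes only if $T_{lij} = v_l h_{ij}$ for some vector $v$. In a principal frame, this forces $v_l \lambda_i = T_{lii} = T_{ili} = 0$ for $i \neq l$. If $\Sigma(h) > 0$, then $h$ has rank at least two, so $v = 0$ and $T=0$. Now (3) follows by compactness.
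\end{proof}

We will use two results on convex hypersurfaces.

\begin{theorem}[Sacksteder \cite{Sac60}]\label{sack}
A complete, connected, immersed hypersurface in $\R^{n+1}$ with $h \geq 0$, on which $h$ has rank at least two at some point, is embedded as the boundary of a convex domain.
\end{theorem}

\begin{theorem}[Bourni--Langford--Lynch {\cite[Theorems 1.1--1.3]{BLL23}}]\label{bll}
Consider an ancient solution with $H > 0$ whose time slices bound convex domains. Either the inscribed radius is at least $H^{-1}$ at every point, or a sequence of rescaled spacetime translates of the solution converges locally smoothly to the product of $\R^{n-1}$ with the grim reaper. If the solution is uniformly $(n-1)$-convex, the first alternative holds.
\end{theorem}

\section{Cutoff Functions}

In this section the codimension is arbitrary, and $Q$ is a positive function on spacetime. For hypersurfaces we always take $Q = H$. An \emph{upper barrier} for a function at a point is a smooth function, defined near that point, that lies above the given function and agrees with it at the point. Lower barriers are defined in the same way.

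\begin{definition}\label{cutoff}
Let $\kappa, \vartheta > 0$. A \emph{$(\kappa, \vartheta)$-cutoff at $(p_0, t_0)$} is a continuous function $K : U \to [\kappa, \infty)$ with the following properties.
\begin{enumerate}
\item[$\bullet$] $U$ is a relatively open subset of $M \times (-\infty, t_0]$ with compact closure, and the solution is defined on a relative neighborhood of $\bar U$.
\item[$\bullet$] $(p_0,t_0)\in U$, $K(p_0, t_0) = \kappa$, and all sublevel sets of $K$ are compact.
\item[$\bullet$] At each point of $U$ there is an upper barrier $\hat K$ for $K$ such that, at that point,
\[
|\nabla \hat K| \leq \vartheta K (Q + K), \qquad \Box \hat K \geq -\vartheta K (Q + K)^2.
\]
\end{enumerate}
\end{definition}

Cutoffs will be used as follows. Suppose $Z$ is continuous on $U$, $Z(p_0, t_0) \geq 0$, and $K$ is bounded on $\{Z \geq 0\}$. Then $\{Z \geq 0\}$ is compact, so it has a point $(\bar p, \bar t)$ with smallest time. By continuity, $Z \leq 0$ on $U \cap \{t \leq \bar t\}$ and $Z(\bar p, \bar t) = 0$. We call $(\bar p, \bar t)$ a \emph{first contact point}. Every lower barrier $\hat Z$ for $Z$ at this point satisfies $\Box \hat Z \geq 0$ there.

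\begin{lemma}\label{proper_cutoff}
Let $\kappa>0$ and $R = \kappa^{-1}\sqrt{2n+9}$. Suppose the solution is defined on a time interval containing $[t_0-R^2,t_0]$ and some earlier times, and that the set
\[
U = \{(p,t) : t \leq t_0,\ |F(p,t) - F(p_0, t_0)|^2 + t_0 - t < R^2\}
\]
has compact closure. Then there is a $(\kappa, 1)$-cutoff at $(p_0, t_0)$ with domain $U$.
\end{lemma}
\begin{proof}
Let $\phi = 1 - R^{-2}(|F - F(p_0, t_0)|^2 + t_0 - t)$ and $K = \kappa/\phi$. On $U$ we have $0 < \phi \leq 1$, $\Box \phi = (2n+1)R^{-2}$, and $|\nabla \phi| \leq 2R^{-1}$. Hence $|\nabla K| \leq 2(\kappa R)^{-1} K^2$ and $\Box K \geq -(2n+9)(\kappa R)^{-2} K^3$.
\end{proof}

For complete solutions we use an intrinsic distance. The idea of a conformal change by a positive Jacobi field is familiar from stable minimal surfaces \cite{FC85}, and the lemma plays the role of Perelman's distance estimate \cite[Lemma 8.3]{Per02}.

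\begin{lemma}\label{complete_cutoff}
Consider a complete, connected ancient solution. Suppose $Q > 0$ is smooth, $\Box Q \geq |A|^2 Q$, and $|A| \leq \Lambda Q$. Suppose also that, for some $a \in (0,1)$, the quantity $|A(e, \cdot)|^2 - a|A|^2$ is bounded above on every compact time interval, uniformly in the unit vector $e$. Then $(\kappa, \vartheta)$-cutoffs exist at every point, for all $\kappa, \vartheta > 0$.
\end{lemma}
\begin{proof}
Fix $\alpha \in (a, 1)$ and put $q = \frac{1}{1-\alpha}$. Choose $R$ with $q(\kappa R)^{-2} \leq \frac{\vartheta}{2}$, and let $I = [t_0 - R^2-1, t_0]$. In this proof, $C$ may depend on the solution and on all of the data chosen so far.

Let $w = (1+Q)^\alpha$. By concavity, $\Box w \geq \alpha \frac{Q}{1+Q} |A|^2 w$. When $Q$ is large we have $\alpha \frac{Q}{1+Q} \geq a$, and otherwise $|A|$ is bounded. Thus
\begin{equation}\label{w}
\Box w \geq \big(|A(e, \cdot)|^2 - C\big) w
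\end{equation}
on $M \times I$, for every unit vector $e$.

The metrics $\tilde g(t) = w^2 g(t)$ are complete. Let $\tilde d_t$ denote their distance functions, and let $\rho(p, t) = \tilde d_t(p_0, p)$. Given $t_1$ and $r$, the closed $\tilde g(t_1)$-ball of radius $2r$ about $p_0$ is compact, so $\tilde g(t) \to \tilde g(t_1)$ uniformly on it as $t \to t_1$. In particular, it contains the $\tilde g(t)$-ball of radius $r$ for $t$ near $t_1$. It follows that $\rho$ is continuous and proper on $M \times I$. Choose $r_0 \in (0, \frac12)$ such that the injectivity radius of $\tilde g(t)$ exceeds $2r_0$ on the compact set $\{\rho \leq 1\}$.

Suppose $\ell := \rho(p,t) \geq 1$. Let $\gamma : [0, \ell] \to M$ be a minimizing unit speed $\tilde g(t)$-geodesic from $p_0$ to $p$. As in Calabi's trick, set
\[
\hat \rho(x, t') = \tilde d_{t'}(p_0, \gamma(r_0)) + \tilde d_{t'}(\gamma(r_0), x) \geq \rho(x,t').
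\]
For $s \in [2r_0, \ell]$, the point $\gamma(s)$ is not in the cut locus of $\gamma(r_0)$. So $\hat \rho$ is smooth in a spacetime neighborhood of $(\gamma(s), t)$, and $|\nabla \hat \rho| = w$ there. Along $\gamma$, we have $\gamma' = e/w$ with $e = \nabla \hat \rho/|\nabla \hat \rho|$. By \eqref{kato} and \eqref{w},
\[
\frac{d}{ds} (\Box \hat \rho)(\gamma(s), t) \geq \frac{\Box w}{w} - |A(e, \cdot)|^2 \geq -C.
\]
By compactness and the choice of $r_0$, we have $|\Box \hat \rho| \leq C$ at $(\gamma(2r_0), t)$, with $C$ independent of $(p,t)$. Hence $\hat \rho$ is an upper barrier for $\rho$ at $(p,t)$ with $\Box \hat \rho \geq -C\rho$ at that point.

Let $\chi$ be smooth and nondecreasing, with $\chi = 0$ on $[0,1]$ and $\chi(s) = \log s$ for $s \geq 3$. The function $\psi = \chi(\rho)$ is nonnegative and proper. Since $w$ is bounded on $\{\rho \leq 3\}$ and $\chi''<0$ on $[3,\infty)$, at every point $\psi$ has an upper barrier $\hat \psi$ with $|\nabla \hat \psi| \leq Cw$ and $\Box \hat \psi \geq -C$. For small $\sigma > 0$, define
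\[
\phi = 1 - R^{-2}(t_0 - t) - \sigma \psi, \qquad U = \{(p,t) \in M \times I : \phi > 0\}, \qquad K = \kappa \phi^{-q}.
\]
Then $\phi^{-1} = (K/\kappa)^{1-\alpha} \leq (K/\kappa)^2$. As $K \geq \kappa$, we also have $w \leq C(Q+K)^\alpha$, and so $w/\phi \leq C(Q+K)$. Replacing $\psi$ by $\hat \psi$ gives an upper barrier $\hat K$ with
\[
\frac{|\nabla \hat K|}{K} \leq C\sigma (Q+K), \qquad -\frac{\Box \hat K}{K} \leq q(R^{-2} + C\sigma)\frac{K^2}{\kappa^2} + C\sigma^2 (Q+K)^2,
\]
where $C$ is independent of $\sigma$. If $\sigma$ is small enough, $K$ is a $(\kappa, \vartheta)$-cutoff.
\end{proof}

\section{Improvement of Pinching}

Fix $\eps \in (0, \frac12]$ and let $G$ be the function in Lemma \ref{G}. The following proposition says that if $G/H$ is at least $\eps$ at some point, then it is larger by a definite amount at another point, where the curvature is not much smaller.

\begin{proposition}\label{step}
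There are constants $\delta, \kappa \in (0,1)$, depending only on $n, k, \beta$, and $\eps$, with the following property. Suppose a solution in $\R^{n+1}$ satisfies
\[
H(p_0, t_0) = 1, \qquad f_0 := G(p_0, t_0) \geq \eps.
\]
Suppose there is a $(\kappa, 1)$-cutoff $K : U \to [\kappa, \infty)$ at $(p_0, t_0)$, and that $(\ast)$ holds on $\bar U$. Then $G > (f_0 + \delta) H + \delta$ at some point of $U$.
\end{proposition}
\begin{proof}
The set
\[
\cC_0 = \Big\{X \in \Gamma : \frac12 \leq \tr X \leq 2,\ \Phi(X) \geq \frac{\eps}{4} \tr X\Big\}
\]
is compact. It contains $h(p_0,t_0)$, and $\Sigma > 0$ on it by \eqref{noncyl}. Choose a smooth $O(n)$-invariant function $\zeta : \Sym(n) \to [0,1]$ that equals $1$ near $\cC_0$ and has compact support
\[
\cC \subset \{\Sigma > 0\} \cap \{\tfrac14 < \tr X < 4\}.
\]
Let $\gamma_0$ be the constant of Lemma \ref{G} for $\cC$, and put
\[
m = \max_{\cC} |X|, \qquad B = 1 + 6\Lambda m, \qquad D = \frac{4(B+1)}{\eps}.
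\]
The proof involves three further parameters $\mu \geq 1$, $N \geq 1$, and $b \in (0,1]$, which are fixed in Step 4. In terms of these, we set
\begin{equation}\label{params}
\kappa = \frac{b}{4B}, \qquad \delta = \frac{b}{8(N+D)}.
\end{equation}
The constants $C$, $C_1$, and $c_0$ below depend only on $n, k, \beta$, and $\eps$. In particular, they do not depend on $\mu$, $N$, or $b$.

Assume the conclusion fails. Then $W := (f_0 + \delta) H - G$ satisfies
\begin{equation}\label{W}
W \geq -\delta \ \text{ and } \ \cL W \geq 0 \ \text{ on } U, \qquad \cL W \geq \gamma_0 |\nabla h|^2 \ \text{ where } h \in \cC.
\end{equation}

\textit{Step 1: The auxiliary function.} Define a function $z$ and a one-form $\Omega$, both with values in the fixed Euclidean space $\Sym(n+1)$, by
\[
z = \zeta(h)\, h_{ij}\, F_i \otimes F_j, \qquad \Omega_l = -\zeta(h)\, (h^2)_{lj}\, (\nu \otimes F_j + F_j \otimes \nu).
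\]
They vanish near every point where $h \notin \cC$, and $|z| \leq m$. By \eqref{structure},
\[
\nabla_l z - \Omega_l = \nabla_l\big(\zeta(h) h_{ij}\big)\, F_i \otimes F_j.
\]
Since $\Omega$ is a smooth expression in $h$, $\nu$, and $\nabla F$, the chain rule and \eqref{structure} give
\begin{equation}\label{Omega}
|\nabla z - \Omega| \leq C|\nabla h|, \qquad |\Omega| \leq C, \qquad |\Box \Omega| \leq C(1 + |\nabla h|^2).
\end{equation}
Where $h \in \cC_0$, the function $\zeta(h)$ is locally equal to $1$. In a principal frame at such a point, for $i \neq j$,
\begin{equation}\label{curl}
\nabla_j \Omega_i = -\lambda_i^2 \lambda_j (F_i \otimes F_j + F_j \otimes F_i) + O(|\nabla h|).
\end{equation}

Choose a compact smooth domain $M' \subset M$ and a time $t'$ at which the solution is defined, with $\bar U \subset \operatorname{int} M' \times (t', t_0]$. Let $\chi$ be smooth and compactly supported in the latter set, with $0 \leq \chi \leq 1$ and $\chi = 1$ on $\bar U$. Solve the linear equation $\Box u = \mu(\chi z - u)$ on $M' \times [t', t_0]$ with zero initial and boundary values. Since $\Box|u|^2 \leq 2\mu|u|(m - |u|)$, the maximum principle gives $|u| \leq m$. From now on we work on $U$, where $\Box u = \mu(z - u)$. Define
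\[
\xi = \nabla u - \Omega, \qquad \Psi = \sqrt{H^2 + |\xi|^2}, \qquad Y = \Psi - H.
\]
Note that $0 \leq Y \leq |\xi|$ and $|\xi|^2 = Y(Y + 2H) \geq Y\Psi$. By \eqref{commute},
\[
\Box \xi = h^2 \xi - \mu \xi + \mathcal E, \qquad \mathcal E := \mu(\nabla z - \Omega) + h^2 \Omega - \Box \Omega.
\]
The error $\mathcal E$ vanishes where $h \notin \cC$, and $|\mathcal E| \leq C(1 + \mu^2 |\nabla h|^2)$ by \eqref{Omega}.

View $\Psi$ as the norm of $V = (H, \xi)$. Then $\Psi \Box \Psi = \langle V, \Box V\rangle - (|\nabla V|^2 - |\nabla \Psi|^2)$, and Lagrange's identity gives
\[
\Psi^2 \big(|\nabla V|^2 - |\nabla \Psi|^2\big) \geq |H \nabla \xi - \nabla H \otimes \xi|^2.
\]
Using $\langle \xi, h^2 \xi\rangle \leq |h|^2 |\xi|^2$ and $\cL H = 0$, we obtain
\begin{equation}\label{LY}
\cL Y \leq -\mu Y - \Theta + \frac{|\xi|}{\Psi} |\mathcal E|, \qquad \Theta := \frac{|H \nabla \xi - \nabla H \otimes \xi|^2}{\Psi^3}.
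\end{equation}
The Hessian of $u$ is symmetric. So where $h \in \cC_0$, \eqref{curl} implies
\[
|\nabla \xi|^2 \geq \frac12 \sum_{i<j} |\nabla_j \Omega_i - \nabla_i \Omega_j|^2 \geq \frac12 \Sigma(h) - C|\nabla h|^2.
\]
Since $\Sigma$ has a positive minimum on $\cC_0$, there is $c_0 \in (0,1]$ such that
\begin{equation}\label{gain}
\Theta \geq c_0 - C|\nabla h|^2 \qquad \text{wherever } h \in \cC_0 \text{ and } |\xi| \leq 1.
\end{equation}

\textit{Step 2: The test function.} Define
\[
E = \min\big\{BH,\ D\big((H-1)^2 + W\big) - bH\big\}, \qquad P = BK\Big(2 - \frac{|u|^2}{m^2}\Big),
\]
and
\[
Z = Y - NW - E - P.
\]
We first claim:
\begin{equation}\label{branch}
\text{if the second entry in the definition of $E$ is at most the first, then } h \in \cC_0.
\end{equation}
Indeed, at such a point $(H-1)^2 + W \leq \frac{\eps}{4} H \leq \frac18 H$. As $W \geq -\frac18$, this gives $\frac12 \leq H \leq 2$. It also gives $G \geq f_0 H - W \geq \frac{3\eps}{4} H$, and so $\Phi \geq \frac{\eps}{4} H$. This proves \eqref{branch}.

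We have $BK \leq P \leq 2BK$. At $(p_0, t_0)$, $W = \delta$ and $E \leq D\delta - b$, so by \eqref{params}
\[
Z(p_0, t_0) \geq b - (N+D)\delta - 2B\kappa > 0.
\]
The function $Y - NW - E$ is bounded on the compact set $\bar U$. Hence $Z$ has a first contact point, and all further computations take place at this point. Replace $K$ by its upper barrier and $E$ by an entry attaining the minimum, without changing notation. This turns $Z$ into a lower barrier for the original function. We therefore have
\begin{equation}\label{contact}
Y = NW + E + P, \qquad \cL Z \geq 0.
\end{equation}
Moreover, $N\delta \leq \frac12 B\kappa$, so that
\begin{equation}\label{NWP}
NW + P \geq \tfrac12 BK.
\end{equation}

Next we estimate $\cL P$, as in Bernstein's gradient estimate. Let $\varphi = 2 - m^{-2}|u|^2 \in [1,2]$. Then $|\nabla \varphi| \leq 2m^{-1}|\nabla u|$ and
\[
\Box \varphi = \frac{2|\nabla u|^2 + 2\mu \langle u, u - z\rangle}{m^2} \geq \frac{2|\nabla u|^2}{m^2} - \frac{\mu |z|^2}{2m^2}.
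\]
By Definition \ref{cutoff}, $\varphi \Box K \geq -2K(H+K)^2$ and
\[
2|\nabla K||\nabla \varphi| \leq K m^{-2} |\nabla u|^2 + 4K(H+K)^2.
\]
Finally, $|h|^2 \varphi \leq 2\Lambda^2 H^2$. Adding these inequalities, we find
\begin{equation}\label{LP}
\cL P \geq BK\Big(\frac{|\nabla u|^2}{m^2} - 8\Lambda^2 (H+K)^2 - \frac{\mu|z|^2}{2m^2}\Big).
\end{equation}

\textit{Step 3: At the contact point, $h \in \cC$.} Suppose not. Then $z$, $\Omega$, and $\mathcal E$ vanish, and $E = BH$ by \eqref{branch}. From \eqref{contact} and \eqref{NWP},
\[
|\nabla u| = |\xi| \geq Y \geq \tfrac12 B(H+K) \geq 3\Lambda m (H+K).
\]
Thus $\cL P > 0$ by \eqref{LP}. Also $\cL Y \leq 0$, $\cL W \geq 0$, and $\cL E = 0$. Hence $\cL Z < 0$, contradicting \eqref{contact}.

\textit{Step 4: Choice of parameters.} We now know that $h \in \cC$, so $\frac14 \leq H \leq 4$. Then $E \geq -D\delta - 4b$, and \eqref{contact} gives
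\[
BK \leq P \leq Y + (N+D)\delta + 4b \leq Y + 5b.
\]
Since $Y \leq |\nabla u| + C$, it follows that $B(H+K) \leq |\nabla u| + C$. Consequently, $m^{-2}|\nabla u|^2 \geq 18\Lambda^2 (H+K)^2 - C$, and \eqref{LP} yields
\[
-\cL P \leq \Big(\frac{\mu}{2} + C\Big)(Y + 5b).
\]
Furthermore, $\cL (H-1)^2 = |h|^2(H^2 - 1) - 2|\nabla H|^2$. So for either entry of $E$,
\[
-\cL E \leq C|H-1| + C|\nabla h|^2.
\]
Combining these estimates with \eqref{W}, \eqref{LY}, and \eqref{contact}, we obtain
\begin{equation}\label{sum}
0 \leq -\mu Y + \Big(\frac{\mu}{2} + C_1\Big)(Y + 5b) - \Theta + C_1\Big(\frac{|\xi|}{\Psi} + |H-1|\Big) + (C_1\mu^2 - N\gamma_0)|\nabla h|^2.
\end{equation}
We may assume $C_1$ is at least the constant $C$ in \eqref{gain}. Now choose, in this order:
\begin{enumerate}
\item[$\bullet$] $y_0 \in (0, \frac{1}{10}]$ with $7C_1\sqrt{y_0} \leq \frac{c_0}{4}$;
\item[$\bullet$] $\mu \geq \max\{1, 4C_1\}$ with $\frac14 \mu y_0 \geq 4C_1 + 1$;
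\item[$\bullet$] $b = \min\{y_0, \frac{c_0}{16\mu}\}$;
\item[$\bullet$] $N \geq 1$ with $N\gamma_0 \geq C_1\mu^2 + C_1$.
\end{enumerate}
These choices depend only on $n, k, \beta$, and $\eps$. With them, \eqref{sum} implies
\begin{equation}\label{final}
0 \leq -\frac{\mu}{4} Y + \frac{c_0}{4} - \big(\Theta + C_1|\nabla h|^2\big) + C_1\Big(\frac{|\xi|}{\Psi} + |H-1|\Big).
\end{equation}
If $Y \geq y_0$, the right side is at most $-(4C_1 + 1) + \frac14 + 4C_1 < 0$.

So $Y < y_0$. By \eqref{contact} and \eqref{NWP}, $E \leq Y < \frac{1}{10} < BH$. Thus $E$ equals its second entry, and $h \in \cC_0$ by \eqref{branch}. It follows that
\[
(H-1)^2 \leq E - DW + bH \leq y_0 + D\delta + 2b \leq 4y_0, \qquad |\xi|^2 = Y(Y + 2H) \leq 5y_0 \leq 1.
\]
As $\Psi \geq \frac12$, we get $|\xi|/\Psi + |H-1| \leq 7\sqrt{y_0}$. By \eqref{gain}, the right side of \eqref{final} is at most $\frac{c_0}{4} - c_0 + \frac{c_0}{4} < 0$. This contradiction proves the proposition.
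\end{proof}

\section{Convexity}

The local estimate follows by applying Proposition \ref{step} a bounded number of times.

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $\eps \leq \frac12$. Let $\delta$ and $\kappa$ be as in Proposition \ref{step}, let $R = \kappa^{-1}\sqrt{2n+9}$, and fix an integer $J > 2\Lambda/\delta$. Suppose that $\Phi > \eps H + C/r$ at a point $(p_0, t_0)$ with $|F| \leq \frac r2$ and $t_0 \geq -\frac{r^2}{4}$. Then $H_0 := H(p_0, t_0) \geq \frac{C}{2\Lambda r}$. Choose $C$, depending only on $n, k, \beta$, and $\eps$, so large that this implies
\begin{equation}\label{fits}
\sum_{j=0}^{J} \Big(\frac{2\Lambda}{\delta}\Big)^j \frac{R}{H_0} < \frac r2.
\end{equation}
We construct points $(p_j, t_j)$, $0 \leq j \leq J$, at which the values $H_j$ of $H$ and $f_j$ of $G/H$ satisfy
\[
f_j \geq \eps + j\delta, \qquad H_j \geq \Big(\frac{\delta}{2\Lambda}\Big)^j H_0,
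\]
and such that
\[
t_{j+1} \leq t_j, \qquad |F(p_{j+1}, t_{j+1}) - F(p_j, t_j)|^2 + t_j - t_{j+1} < \frac{R^2}{H_j^2}.
\]
Suppose the points up to $(p_j, t_j)$ have been found. By \eqref{fits}, the set of points with $t \leq t_j$ and $|F - F(p_j, t_j)|^2 + t_j - t \leq R^2 H_j^{-2}$ is a compact subset of $F^{-1}(B_r(0)) \cap \{t > -r^2\}$. Rescale so that $H_j = 1$, apply Lemma \ref{proper_cutoff} and Proposition \ref{step}, and scale back. We obtain a point $(p_{j+1}, t_{j+1})$ where
\[
2\Lambda H \geq G > (f_j + \delta) H + \delta H_j.
\]
This point has the required properties. In the end $f_J > 2\Lambda$, which contradicts Lemma \ref{G}. Hence $\Phi \leq \eps H + C/r$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ancient}]
We may assume $M$ is connected. By Lemma \ref{proper_cutoff} in case (a), and by Lemma \ref{complete_cutoff} with $Q = H$ in case (b), every parabolic rescaling of the solution has $(\kappa, 1)$-cutoffs at every point, for every $\kappa>0$.

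Suppose $\Phi > 0$ somewhere. Choose $\eps \in (0, \frac12]$ with $\Phi > \eps H$ at that point, and let $G$ and $\delta$ correspond to $\eps$. Then $f_* := \sup G/H$ lies in $(\eps, 2\Lambda]$. Pick a point where $G/H = f_0 > \max\{\eps, f_* - \delta\}$, and rescale so that $H = 1$ there. Proposition \ref{step} produces a point where $G/H > f_0 + \delta > f_*$, which is impossible. Thus $\Phi \leq 0$.
\end{proof}

\section{Noncollapsing}

We begin with the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $\lambda_n \leq (1-\beta)H$. Hence $\lambda_1 \geq H - (n-1)\lambda_n \geq -(n-2)H$, and $|h| \leq n^{3/2} H$. In particular, $(\ast)$ holds with $k = n-1$ and a smaller constant. Since $H - h(e,e) \geq \beta H$ for every unit vector $e$, \eqref{room} gives
\[
\max_i \lambda_i^2 \leq \Big(1 - \frac{\beta^2}{(n-1)n^3}\Big)|h|^2.
\]
So Theorem \ref{ancient}(b) applies, and $h \geq 0$. As $\lambda_{n-1} > 0$, Theorem \ref{sack} shows that each time slice is embedded as the boundary of a convex domain. The bound for the inscribed radius follows from Theorem \ref{bll}.
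\end{proof}

We turn to solutions satisfying a derivative estimate. The first step is to recover pinching and the estimates for higher derivatives.

\begin{lemma}\label{derivatives}
Under the assumptions of Theorem \ref{gradient}, there are constants $\Lambda$, $C_j$, depending only on $n$, $\gamma_1$, and $j$, such that $|h| \leq \Lambda H$ and $|\nabla^j h| \leq C_j H^{j+1}$ for all $j \geq 1$.
\end{lemma}
\begin{proof}
We have $|\nabla H^{-1}| \leq n\gamma_1$. So with $r_0 = (4n\gamma_1)^{-1}$,
\begin{equation}\label{space}
H(p,t) \leq 2 \quad \Longrightarrow \quad H \leq 4 \text{ and } |\nabla h| \leq 16\gamma_1 \text{ on } B_{g(t)}(p, r_0).
\end{equation}
Suppose there were a sequence of such hypersurfaces and points at which $H = 1$ and $|h| \to \infty$. Rescale so that $|h| = 1$ at these points. By \eqref{space}, $H$ and $\nabla h$ tend to zero uniformly on unit balls. Written locally as graphs, the hypersurfaces subconverge in $C^2$ to a minimal, hence smooth, hypersurface with $\nabla h = 0$ and $|h| = 1$. This contradicts Simons' identity $\frac12 \Delta|h|^2 = |\nabla h|^2 - |h|^4$. Thus $|h| \leq \Lambda H$.

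Next, normalize so that $t_0 = 0$ and $H(p_0, 0) = 1$. Suppose $H(p_0, t) \leq 2$ for $t \in [-\tau, 0]$. By \eqref{space}, $|\partial_t g| \leq C$ on $B_{g(t)}(p_0, r_0)$ for these times. If $\tau$ is small in terms of $n$ and $\gamma_1$, a continuity argument shows that the ball $B' = B_{g(0)}(p_0, \frac{r_0}{2})$ stays inside $B_{g(t)}(p_0, r_0)$, with $\frac12 g(0) \leq g(t) \leq 2g(0)$ on $B'$. For $s \leq \frac{r_0}{2}$, choose a Lipschitz function $\varphi \geq 0$ supported in $B_{g(0)}(p_0, s)$ with $\int \varphi \, d\mu_0 = 1$ and $\int |\nabla \varphi| \, d\mu_0 \leq C/s$. From $\partial_t (H\, d\mu_t) = (\Delta H + |h|^2 H - H^3)\, d\mu_t$ and \eqref{space}, we get
\[
\Big|\frac{d}{dt} \int \varphi H \, d\mu_t\Big| \leq \frac{C}{s}, \qquad \Big|\int \varphi H \, d\mu_t - H(p_0, t)\Big| \leq C(s + \tau).
\]
Hence $|H(p_0, -\tau) - 1| \leq C(s + \tau/s)$. Fixing $s$ small, we see that $H(p_0, \cdot)$ cannot reach the value $2$ on an interval $[-\tau_0, 0]$, where $\tau_0 = \tau_0(n, \gamma_1) > 0$. So $|h| \leq 4\Lambda$ on $B' \times [-\tau_0, 0]$, and the interior estimates of \cite{EH91} bound $\nabla^j h$ at $(p_0, 0)$.
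\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
By Lemma \ref{derivatives}, $(\ast)$ holds with $k = n$, and $|\partial_t H| \leq CH^3$. With derivative estimates available, weak convexity follows from the compactness argument of White \cite{Whi03}, as in \cite{Naf23, Rua26}. We recall it. Suppose $\Phi > \eps H$ somewhere, with $\eps \in (0,\frac12]$. Let $G$ be as in Lemma \ref{G} and $f_* = \sup G/H$. Rescale to $H = 1$ along a sequence of points where $G/H \to f_*$. A subsequence converges smoothly, on a backward parabolic neighborhood of definite size, to a solution with $H > 0$. On the limit, $W = f_* H - G$ is nonnegative, satisfies $\cL W \geq 0$, and vanishes at the base point. By the strong maximum principle, $W \equiv 0$. Then $\Phi \geq \frac{\eps}{2} H$, so $\Sigma(h) > 0$ by \eqref{noncyl}, and $\nabla h \equiv 0$ by Lemma \ref{G}(3). But if $h$ is parallel, the Ricci identity and the Gauss equation give $\lambda_i \lambda_j (\lambda_i - \lambda_j) = 0$ for all $i,j$, a contradiction. Hence $h \geq 0$.

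Let $T$ be the closed set of times at which $h$ has rank one everywhere. We claim that $T$ is also open. If $t_1 \in T$, the time slice is complete and flat. By the theorem of Hartman and Nirenberg \cite{HN59}, it is a cylinder over a plane curve. In particular, it contains an affine $(n-1)$-plane $\Pi$ along which $H$ is constant. Since $|\partial_t H| \leq CH^3$, for $t$ near $t_1$ the points of $\Pi$ move only a bounded distance. If such a $t$ were not in $T$, the slice at time $t$ would bound a convex domain, by Theorem \ref{sack}. The recession cone of its closure would contain the linear subspace parallel to $\Pi$. The domain would then split off $\R^{n-1}$, so $t\in T$ after all. This proves the claim.

If $T = (-\infty, 0]$, we are in the second alternative. Otherwise $T$ is empty, and every time slice bounds a convex domain. The same is true if $T = (-\infty,0]$ and the slices are properly embedded, because a closed, connected, locally convex subset of the plane is convex. On the grim reaper $y = -\log \cos x$, the ratio $|\nabla h|/H^2 = |\tan x|$ is unbounded. So its product with $\R^{n-1}$ cannot be a limit of rescalings, and Theorem \ref{bll} completes the proof.
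\end{proof}

Finally, we treat higher codimension. Write $\nu_1 = \vec H/|\vec H|$, let $\hat A = A - \langle A, \nu_1\rangle \nu_1$, and set $f = \frac{4}{3n}|\vec H|^2 - |A|^2$. We use the following pointwise inequalities, valid for $n \geq 5$ wherever $f > 0$:
\begin{equation}\label{lynch}
\Box f \geq 2|A|^2 f, \qquad \Box |\hat A|^2 \leq \frac{29}{30}\, \frac{|\hat A|^2}{f}\, \Box f.
\end{equation}
They are proved in \cite[Sections 3 and 5]{Lyn26}, which extends \cite{Naf22}. The quantity $\omega$ below comes from \cite{LNZ25}, and it was localized on proper solutions in \cite{Che26, Rua26}.

\begin{proof}[Proof of Theorem \ref{codim}]
Let $Q = \sqrt f$. By the pinching assumption, $Q$, $|A|$, and $|\vec H|$ are uniformly comparable, and $\Box Q \geq |A|^2 Q$ by \eqref{lynch}. Since $|\vec H - A(e,e)| \geq (c^{-1/2} - 1)|A|$ and $c < 1$, \eqref{room} gives $|A(e, \cdot)|^2 \leq a|A|^2$ for some $a < 1$. So Lemma \ref{complete_cutoff} applies.

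The function $\omega = (|\hat A|^2)^{60} f^{-59}$ is a convex function of the pair $(|\hat A|^2, f)$, and $\omega \leq C|A|^2$. Where $\omega > 0$, \eqref{lynch} gives
\[
\Box \omega \leq \Big(60 \cdot \frac{29}{30} - 59\Big) \frac{\omega}{f}\, \Box f \leq -2|A|^2 \omega.
\]
Suppose $\omega(p_0, t_0) = \kappa^2 > 0$. Let $K$ be a $(\kappa, \vartheta)$-cutoff at $(p_0, t_0)$ with $\vartheta \leq 1$. At a first contact point of $\omega - K^2$ we have $K^2 = \omega$, and thus $Q + K \leq C|A|$, with $C$ depending only on $n$ and $c$. At this point,
\[
0 \leq \Box(\omega - \hat K^2) \leq -2|A|^2 \omega + 4\vartheta K^2 (Q+K)^2 \leq (4C^2\vartheta - 2)|A|^2 \omega.
\]
This is false for small $\vartheta$. Hence $\hat A \equiv 0$.

We now argue as in \cite{Naf22}. Write $A = h\nu_1$. Since $|h| < |\vec H|$, the tensor $h$ has rank at least two. By the Codazzi equations, $h_{ij} \nabla^\perp_l \nu_1$ is totally symmetric, so $\nabla^\perp \nu_1 = 0$, as in the proof of Lemma \ref{G}. The equation $(\partial_t \vec H)^\perp = \Delta^\perp \vec H + \langle \vec H, A_{ij}\rangle A_{ij}$ then shows that $(\partial_t \nu_1)^\perp = 0$. Therefore the space spanned by $\nu_1$ and the tangent plane is constant in space and time. It contains $\partial_t F$, so the solution lies in a fixed affine $(n+1)$-plane. There $\lambda_n \leq \sqrt c\, H$, so the solution is uniformly $(n-1)$-convex, and Theorem \ref{main} applies.
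\end{proof}

\end{document}
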